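\documentclass[11pt]{amsart}
\usepackage[top=1.2in, bottom=1.4in, left=1.4in, right=1.4in]{geometry}
\usepackage{amsfonts, amssymb, amsmath}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-central sections of the simplex]{Maximal non-central sections of the simplex:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig proved that, among the hyperplanes at distance $t$ from the centroid of the regular $n$-simplex, $n\ge 3$, those parallel to a facet give the largest sections, provided that $t$ exceeds the distance from the centroid to the edges. We give a short direct proof, including uniqueness and the sharp range for $n=2$. An elementary inequality between means bounds the volume of a section by a function of one variable, and this function is increasing. The method also applies to the cube, and it settles the four-dimensional case which K\"onig left open for the perimeter of simplex sections.
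\end{abstract}

\maketitle

\section{Introduction and main results}

Extremal hyperplane sections are known for only a few convex bodies. Among central sections, the largest ones were found by Ball \cite{B} for the cube and by Webb \cite{W} for the regular simplex. The smallest central sections of the simplex were recently determined by Ambrus and G\'argy\'an \cite{AG}.

For hyperplanes which are farther from the center than the edges are, the maximal sections are orthogonal to a vertex direction. This is due to Moody, Stone, Zach and Zvavitch \cite{MSZZ} for the cube, to Liu and Tkocz \cite{LT} for the cross-polytope and to K\"onig \cite{K1} for the simplex. K\"onig's proof finds the critical points by Lagrange multipliers, computes the second variation, and needs additional calculations for $n=2$ and $n=3$. He also sketches an averaging argument for $n\ge5$. A considerably longer analysis of critical points in \cite{K2} reaches smaller distances, and Brazitikos and Pandis \cite{BP} treat hyperplanes close to the centroid. We do not consider those ranges here.

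In this note we prove the theorem of \cite{K1} without any optimization in several variables. We bound the volume of a section in terms of the largest coordinate of its normal vector, as Liu and Tkocz did for the cross-polytope. The new point is that a classical inequality of Kober \cite{Kb} provides such a bound for the simplex. This bound is sharp enough for every $n\ge3$ and is an identity for $n=2$. We include a proof of Kober's inequality, which takes a few lines.

We use the notation of \cite{K1}. The simplex $\Delta^n$ is the convex hull of the unit vectors $e_1,\dots,e_{n+1}$ of $\R^{n+1}$. Its volume is $\sqrt{n+1}/n!$ and its centroid is $c=\frac1{n+1}(1,\dots,1)$. The distances from $c$ to the vertices and to the midpoints of the edges are
$$R=\sqrt{\frac n{n+1}}\qquad\text{and}\qquad d=\sqrt{\frac{n-1}{2(n+1)}}\ ,\qquad\text{so that}\quad R^2-d^2=\frac12\ .$$
Let $\mathcal S$ be the set of unit vectors $a\in\R^{n+1}$ with $\sum_j a_j=0$. For $a\in\mathcal S$ and $t\ge0$, the hyperplane $H_t(a)=\{x \mid \pr ax=t\}$ has distance $t$ from $c$. Put
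$$A(a,t)=\vol_{n-1}(H_t(a)\cap\Delta^n)\ ,\qquad P(a,t)=\vol_{n-2}(H_t(a)\cap\partial\Delta^n)\ ,$$
where the boundary is taken in the affine hull of $\Delta^n$. The vector $a^{(n)}=(e_1-c)/R\in\mathcal S$ is normal to the facet opposite to $e_1$.

\begin{theorem}[K\"onig \cite{K1}, Theorem 1.1]\label{th1}
Let $d<t\le R$. If $n\ge3$, or if $n=2$ and $t\ge\frac54d=\frac5{4\sqrt6}$, then for all $a\in\mathcal S$
$$A(a,t)\le A(a^{(n)},t)=\frac{\sqrt{n+1}}{(n-1)!}\,R^n\,(R-t)^{n-1}\ .$$
Among the hyperplanes $H_t(a)$ which meet $\Delta^n$, equality holds only if $a$ is a permutation of $a^{(n)}$. If $n=2$ and $d<t<\frac54d$, then $a^{(2)}$ does not maximize $A(\cdot,t)$.
\end{theorem}

The proviso that $H_t(a)$ meets $\Delta^n$ matters only for $t=R$, when all sections have volume zero. As a by-product of the proof we obtain the corresponding statement for the perimeter.

\begin{theorem}\label{th2}
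Let $n\ge4$ and $d<t\le R$. Then for all $a\in\mathcal S$
$$P(a,t)\le P(a^{(n)},t)=\frac{n\sqrt{n-1}}{(n-2)!}\,R^{n-2}\,(R-t)^{n-2}\ ,$$
with the same cases of equality as in Theorem \ref{th1}.
\end{theorem}

This was shown in \cite{K1} for $n\ge5$, and for $n=4$ if $t>3/\sqrt{20}$. The remaining range for $n=4$ was stated there as open.

\section{Hyperplane sections of the simplex}

Let $n\ge2$, $d<t\le R$ and $a\in\mathcal S$. We permute the coordinates so that $a_1$ is the largest. Since $\pr ac=0$, the Cauchy--Schwarz inequality gives
$$a_1=\pr a{e_1-c}\le R\ ,\qquad \frac{a_1+a_j}2=\pr a{\frac{e_1+e_j}2-c}\le d<t\quad(j\ge2)\ ,$$
and $a_1=R$ only for $a=a^{(n)}$. Hence $a_j<t$ for $j\ge2$. The section is therefore empty if $a_1<t$ and equals $\{e_1\}$ if $a_1=t$. This proves both theorems for $t=R$. From now on we may assume that $t<a_1\le R$.

The numbers $u_j=a_1-a_j$, $j=2,\dots,n+1$, are positive, and $a\in\mathcal S$ implies
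\begin{equation}\label{sums}
\sum_j u_j=(n+1)a_1\ ,\qquad \sum_j u_j^2=(n+1)a_1^2+1\ .
\end{equation}
We first recall the volume formula and its proof, cf. Dirksen \cite{D} and \cite{K1}, Proposition 2.1.

\begin{proposition}\label{vol}
Under these assumptions,
$$A(a,t)=\frac{\sqrt{n+1}}{(n-1)!}\ \frac{(a_1-t)^{n-1}}{\prod_j u_j}\ .$$
\end{proposition}

\begin{proof}
The part of $\Delta^n$ where $\pr ax\ge t$ is the simplex with vertex $e_1$ and edge vectors $\frac{a_1-t}{u_j}(e_j-e_1)$. Its volume is thus $\frac{\sqrt{n+1}}{n!}\prod_j\frac{a_1-t}{u_j}$. It is also a pyramid of height $a_1-t$ over the section, so its volume equals $\frac1n(a_1-t)A(a,t)$.
\end{proof}

We need a lower bound for the product of the $u_j$ in terms of the sums \eqref{sums}. The following inequality is due to Kober \cite{Kb}; see also Aldaz \cite{A}.

\begin{proposition}\label{kober}
Any $n\ge2$ positive numbers $u_j$ satisfy
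$$n\Big(\prod_j u_j\Big)^{2/n}\ \ge\ \Big(\sum_j u_j\Big)^2-(n-1)\sum_j u_j^2\ .$$
Equality holds if $n=2$ or if all $u_j$ are equal.
\end{proposition}

\begin{proof}
The two cases of equality are immediate, so let $n\ge3$. By homogeneity we may assume that $u_j=1-z_j$ with $\sum_j z_j=0$. The right side then equals $n(1-\rho)$, where $\rho=\frac{n-1}n\sum_j z_j^2$, and only the case $0<\rho<1$ needs proof. From
$$z_j^2=\Big(\sum_{k\ne j}z_k\Big)^2\le(n-1)\sum_{k\ne j}z_k^2=n\rho-(n-1)z_j^2$$
we get $z_j^2\le\rho$ (the Laguerre--Samuelson inequality). Hence $\prod_j(1+z_j)\le1$ by the arithmetic-geometric mean inequality, and $1-z_j^2\ge(1-\rho)^{z_j^2/\rho}$ by Bernoulli's inequality. Therefore
\begin{equation}\label{chain}
\prod_j(1-z_j)\ \ge\ \prod_j(1-z_j^2)\ \ge\ (1-\rho)^{n/(n-1)}\ \ge\ (1-\rho)^{n/2}\ ,
\end{equation}
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
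(1) By \eqref{sums},
\begin{equation}\label{form}
\Big(\sum_j u_j\Big)^2-(n-1)\sum_j u_j^2=2(n+1)(a_1^2-d^2)>0\ .
\end{equation}
Propositions \ref{vol} and \ref{kober} thus yield
\begin{equation}\label{bound}
A(a,t)\le\frac{\sqrt{n+1}}{(n-1)!}\,R^n f(a_1)\ ,\qquad f(x):=\frac{(x-t)^{n-1}}{(2x^2-2d^2)^{n/2}}\ ,
\end{equation}
with equality if $a=a^{(n)}$ or $n=2$. We have $f(R)=(R-t)^{n-1}$, and $a_1<R$ unless $a=a^{(n)}$. So both the inequality and the uniqueness follow if $f$ is strictly increasing on $[t,R]$. For $x>t$, the derivative $f'(x)$ has the sign of
$$g(x):=(n-1)(x^2-d^2)-nx(x-t)\ .$$

(2) Let $n\ge3$. Then $(n-1)t>2d>R$. Replacing $d$ in $g$ by the larger number $t$, we find
$$g(x)>(x-t)\big((n-1)t-x\big)>0\qquad\text{for } t<x\le R\ .$$

(3) Let $n=2$. Then $R=2d$, and $g(x)=t^2-d^2-(x-t)^2$ decreases strictly on $[t,R]$ to the value $g(R)=d(4t-5d)$. If $t\ge\frac54d$, it follows that $g>0$ on $(t,R)$. If $t<\frac54d$, then $f'(R)<0$. Since \eqref{bound} is now an equality, $A(a,t)>A(a^{(2)},t)$ for all $a\ne a^{(2)}$ in $\mathcal S$ close to $a^{(2)}$.
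\end{proof}

This completes the proof of the main theorem. For the perimeter we combine the Cauchy--Schwarz step of \cite{K1} with the exponent $n/(n-1)$ in \eqref{chain}.

\begin{proof}[Proof of Theorem \ref{th2}]
(1) The hyperplane meets the facets $\{x_j=0\}$, $j\ge2$, and misses the remaining one. Such a facet has volume $\sqrt n/(n-1)!$ and unit normal $(e_j-c)/R$, so the component of $a$ parallel to it has length $w_j=(1-a_j^2/R^2)^{1/2}$. We repeat the proof of Proposition \ref{vol} inside this facet, where the pyramid has height $(a_1-t)/w_j$. Summing over $j\ge2$ gives
$$P(a,t)=\frac{\sqrt n}{(n-2)!}\ \frac{(a_1-t)^{n-2}}{\prod_j u_j}\ \sum_j u_jw_j\ .$$
For $a=a^{(n)}$ we have $u_j=1/R$ and $w_j^2=1-1/n^2$, which gives the stated value. In general $\sum_j w_j^2=n-(1-a_1^2)/R^2\le n-\frac1n$, so by \eqref{sums}
$$\sum_j u_jw_j\le\Big(n-\frac1n\Big)^{1/2}\big(1+(n+1)a_1^2\big)^{1/2}\ .$$
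The $u_j$ have mean $a_1/R^2$. After dividing them by this mean, we obtain from \eqref{form} that $1-\rho=2R^2(1-d^2/a_1^2)>0$. Hence by \eqref{chain}
$$\prod_j u_j\ge\Big(\frac{a_1}{R^2}\Big)^n\Big(2R^2\Big(1-\frac{d^2}{a_1^2}\Big)\Big)^{n/(n-1)}\ .$$
Both estimates are equalities for $a=a^{(n)}$. Consequently
$$\frac{P(a,t)}{P(a^{(n)},t)}\le\frac{F(a_1)}{F(R)}\ ,\qquad F(x):=\frac{(x-t)^{n-2}\sqrt{1+(n+1)x^2}}{x^n\,(1-d^2/x^2)^{n/(n-1)}}\ .$$

(2) It remains to show that $F'(x)>0$ for $t<x\le R$. Put $y=x/d$. Since $n\ge4$, we have $1<y^2\le\frac{2n}{n-1}\le\frac83$, so $1<y<\frac53$, and $(n+1)x^2>\frac{n-1}2\ge\frac32$. Thus
\begin{align*}
\frac{xF'(x)}{F(x)}&=\frac{(n-2)t}{x-t}-2+\frac{(n+1)x^2}{1+(n+1)x^2}-\frac{2n}{n-1}\,\frac{d^2}{x^2-d^2}\\
&>\frac2{y-1}-2+\frac35-\frac8{3(y^2-1)}\ =\ \frac{2y-\frac23-\frac75(y^2-1)}{y^2-1}\ .
\end{align*}
The last numerator is concave and takes the values $\frac43$ at $y=1$ and $\frac8{45}$ at $y=\frac53$. It is therefore positive.
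\end{proof}

\section{Hyperplane sections of the cube}

The function $f$ also yields the theorem of \cite{MSZZ} for the cube $[-\frac12,\frac12]^n$, $n\ge3$. Proofs of that theorem by Lagrange multipliers were given by K\"onig \cite{K1} and Pournin \cite{P}. In this section $R=\frac12\sqrt n$ and $d=\frac12\sqrt{n-1}$, we assume $d<t<R$, and $A(a,t)$ denotes the volume of the section of the cube by $H_t(a)$.

By symmetry, let $a\in\R^n$ be a unit vector with non-negative coordinates. Put $x=\frac12\sum_j a_j$. Then $x\le R$, with equality only for the main diagonal. The section has volume zero unless $x>t$, which we assume. Applying Cauchy--Schwarz to the midpoints of the edges at $(\frac12,\dots,\frac12)$ gives $x-\frac12a_j\le d$, hence $a_j>x-t$. So $H_t(a)$ cuts off a simplex with orthogonal edges of lengths $(x-t)/a_j$ and with height $x-t$ over the section. Proposition \ref{kober}, applied to the $a_j$, gives $n(\prod_j a_j)^{2/n}\ge4(x^2-d^2)$. Step (2) in the proof of Theorem \ref{th1} used only $n\ge3$, $t>d$ and $2d>R$, so $f$ is again strictly increasing on $[t,R]$. Therefore
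$$A(a,t)=\frac{(x-t)^{n-1}}{(n-1)!\,\prod_j a_j}\le\frac{(n/2)^{n/2}}{(n-1)!}\,f(x)\le\frac{n^{n/2}}{(n-1)!}\Big(\frac{\sqrt n}2-t\Big)^{n-1}\ ,$$
with equality throughout exactly for $a=\frac1{\sqrt n}(1,\dots,1)$.

\end{document}
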